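# Floquet Bands, Instabilities and Motion of Dark Breathers in Granular Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the oscillating background of a dark breather in a uniform Hertzian chain is spectrally stable at every amplitude, including amplitudes at which the beads lose contact. As a consequence, the essential Floquet spectrum of every dark breather is exactly the unit circle, and any exponential instability comes from a localized mode. At low frequency we construct dark breathers explicitly and determine their stability. The bond-centered one has a single unstable multiplier, which is given in closed form. The site-centered one is spectrally stable but nonlinearly unstable. We also construct exact traveling dark breathers with a dense set of speeds.

## I. Introduction

A granular crystal is a row of elastic beads that repel each other on contact and do not interact otherwise [1]. A uniform chain under static load supports dark breathers. These are time-periodic states in which neighboring contacts oscillate out of phase everywhere except in a core. James proved that they exist at small amplitude [2], and Sánchez-Rey et al. computed them in Fermi–Pasta–Ulam (FPU) lattices [3]. Chong, Kevrekidis, Theocharis and Daraio continued the granular family numerically to large amplitude [4], and related driven states were later observed in experiments [5].

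As far as we know, the stability of these solutions has only been studied numerically. Reference [4] found real instabilities, cascades of oscillatory ones, and an algebraic growth that was conjectured to be a nonlinear instability. It left open the band analysis of the infinite chain, a proof of the nonlinear instability, and the existence of traveling dark breathers. A band analysis has been carried out numerically for Klein–Gordon lattices [6].

The obstacle is that the tails do not decay. The continuous spectrum is that of a nonlinear zone-boundary mode, and such modes are often unstable in FPU lattices [7, 8]. If this happened in the granular chain, the dark breather would be unstable whatever its core.

Our main result is that it never happens, at any amplitude and for any contact exponent $p>1$ (Theorems 1 and 2). We then determine the whole spectrum of the bond-centered breather for frequencies up to $0.56$ times the phonon cutoff, and of the site-centered breather up to $0.36$ times the cutoff (Theorem 3). Finally we construct traveling dark breathers (Theorem 4).

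Several tools come from earlier work. Counting multipliers through the eigenvalues of a self-adjoint family is the idea behind Aubry's band theory [9] and Ekeland's index theory [10]. The Cauchy–Schwarz step in Lemma 1 is a standard way to bound spectral gaps [11]. Granular waves that alternate between contact and free flight were studied by James [12]. Following velocities instead of particles is the classical treatment of the hard-point gas [13].

Section II presents the model. Section III contains the band analysis, which Section IV applies to dark breathers. Section V treats motions made of binary collisions. These are used for stationary breathers in Section VI and for traveling ones in Section VII. Section VIII lists what remains open.

## II. Model

Let $u_n$ be the displacement of bead $n$ and $\delta_0$ the static overlap. Put $X_n=u_n-n\delta_0$, so that $r_n=X_n-X_{n+1}$ is the overlap of bond $n$. After a rescaling of time, the model of [4] is

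$$\ddot X_n=F(r_{n-1})-F(r_n),\qquad \ddot r_n=F(r_{n+1})-2F(r_n)+F(r_{n-1}),\tag{1}$$

where $F(r)=[r]_+^p$. Spheres have $p=3/2$, and Theorems 1 and 2 allow any $p>1$. For a bounded periodic solution, the time average of $F(r_n)$ is independent of $n$. This average is the load $F_0$. For $p=3/2$ the phonon cutoff under this load is $\omega_0=\sqrt6\,F_0^{1/6}$.

A *zone-boundary mode* is a time translate of $r_n=a+(-1)^nx(t)$, where

$$\ddot x=-2[F(a+x)-F(a-x)],\qquad x(0)=\mu>\max(0,-a),\quad \dot x(0)=0.\tag{2}$$

We write its period as $T=2h=2\pi/\omega_b$. The function $x$ is even, $x(t+h)=-x(t)$, and $\dot x<0$ on $(0,h)$. In the notation of [4], $a=\delta_0-c$, and all solutions computed there have $a>0$. Contact is lost when $\mu>a$.

A *dark breather* is a $T$-periodic solution that tends to zone-boundary modes of period $T$ as $n\to\pm\infty$, uniformly in $t$. This includes the solutions of [2] and states with several dips.

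The linearization about a $T$-periodic solution is

$$\ddot w_n=k_{n+1}w_{n+1}-2k_nw_n+k_{n-1}w_{n-1},\qquad k_n(t)=F'(r_n(t)).\tag{3}$$

Let $\mathcal M$ be its time-$T$ map on $\ell^2\times\ell^2$. A Floquet solution with multiplier $\lambda$ satisfies $w(t+T)=\lambda w(t)$. Orbital stability refers to the distance of $(r_n,\dot r_n)$, in the supremum norm, from the set of time translates of the solution.

## III. Band analysis of the background

For the mode (2) we have $k_n(t)=k(t+nh)$, where $k=F'(a+x)$ is even in $t$. The solutions of (3) with $w_{n+2}=e^{2iq}w_n$ form a four-dimensional space. The spectrum of $\mathcal M$ is the union over $q\in[0,\pi]$ of the multipliers on these spaces.

**Theorem 1.** *For every $p>1$ and every zone-boundary mode, the spectrum of $\mathcal M$ is the unit circle. If $a>0$ and $0<q<\pi$, there is a basis of Floquet solutions with multipliers $e^{\pm i\Omega_1T}$ and $e^{\pm i\Omega_2T}$, where*

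$$0<\Omega_1(q)<\frac{\omega_b\,q}{\pi}<\Omega_2(q)<\omega_b .\tag{4}$$

In particular, the mode is spectrally stable on every ring of even length. We assume $a>0$ in this section and treat $a\le0$ in Section V.

Put $\kappa(t)=k(t)+k(t+h)$ and

$$\operatorname{Var}(w)=\min_b\int_0^Tk\,|w-b|^2\,dt .$$

**Lemma 1.** *Let $w$ be $T$-periodic and of class $H^1$. If $w(t+h)=-w(t)$, then $4\operatorname{Var}(w)\le\int_0^T|\dot w|^2$. If $w(t+h)=w(t)$ and $w$ is not constant, the same inequality holds strictly.*

**Proof.** We may take $w$ real. The function $\dot x$ solves $\ddot z+2\kappa z=0$, vanishes at $0$ and $h$, and has one sign in between. It is therefore the Dirichlet ground state, and

$$2\int_0^h\kappa z^2\le\int_0^h\dot z^2\qquad\text{if }z(0)=z(h)=0,\tag{5}$$

with equality only for multiples of $\dot x$.

If $w$ is $h$-periodic, apply (5) to $z=w-w(0)$. This gives the inequality with $b=w(0)$. If (5) is an equality, then $z$ has one sign and $b=w(0)$ is not the minimizer. So the inequality is strict in either case.

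Now let $w(t+h)=-w(t)$. Both sides split into contributions from the odd and even parts of $w$. The odd part vanishes at $0$ and $h$, so (5) covers it.

It remains to treat even $w$, for which $w(h-t)=-w(t)$. Set

$$K=\int_0^hk,\qquad \bar x=\frac1K\int_0^hkx,\qquad G(t)=\int_0^tk\,(x-\bar x).$$

For $0<t_1<t_2<h$, the Cauchy–Schwarz inequality gives

$$[w(t_1)-w(t_2)]^2\le[x(t_1)-x(t_2)]\int_{t_1}^{t_2}\frac{\dot w^2}{|\dot x|}.$$

Multiply by $k(t_1)k(t_2)/K$ and integrate over $t_1<t_2$. This yields

$$\tfrac12\operatorname{Var}(w)\le\int_0^h\frac{\dot w^2}{|\dot x|}\,G\,dt=\int_0^{h/2}\frac{\dot w^2}{|\dot x|}\,[G(t)+G(h-t)]\,dt .$$

It therefore suffices to show that $\tfrac12|\dot x(t)|-G(t)-G(h-t)\ge0$ on $[0,h/2]$. This function vanishes at $t=0$. By (2) and an integration by parts, its derivative is $\psi(x(t))$, where

$$\psi(z)=\int_{-z}^zF''(a+y)\,(\bar x-y)\,dy .$$

We show that $\psi(z)\ge0$ for $0<z\le\mu$.

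Let $b(z)$ be the mean of $y$ on $[-z,z]$ with weight $F'(a+y)$. On the support of this weight, $F''/F'=(p-1)/(a+y)$ is decreasing. Chebyshev's inequality for monotone functions then gives

$$\int_{-z}^zF''(a+y)\,(b(z)-y)\,dy\ge0 .$$

Since $F''\ge0$, it remains to check that $\bar x\ge b(z)$. Regard $|\dot x|$ as a function of the position $y\in[0,\mu]$, in which it is nonincreasing. Then $\bar x$ is the average of the nondecreasing function

$$y\,\frac{F'(a+y)-F'(a-y)}{F'(a+y)+F'(a-y)}$$

with respect to the measure $[F'(a+y)+F'(a-y)]\,dy/|\dot x|$ on $[0,\mu]$. The number $b(z)$ is the average of the same function after the measure is multiplied by the nonincreasing factor $|\dot x|\,\mathbf 1_{y<z}$. Chebyshev's inequality gives $b(z)\le\bar x$. ∎

**Proof of Theorem 1 for $a>0$.** Fix $q\in(0,\pi)$. For $0<|\Omega|<\omega_b$ we look for solutions

$$w_n=e^{iqn+i\Omega t}\phi(t+nh),\qquad \phi(t+T)=\phi(t).\tag{6}$$

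Equation (3) becomes $\phi=D(k\phi)$, where $D$ multiplies the harmonic $e^{il\omega_bt}$ by

$$d_l(\Omega,q)=\frac{4\sin^2\big((q+l\pi)/2\big)}{(\Omega+l\omega_b)^2}.$$

The operator $\mathcal B=\sqrt k\,D\sqrt k$ is compact and nonnegative on $L^2(0,T)$. If $\mathcal Bg=g\ne0$, then $\phi=D\sqrt k\,g$ gives a nonzero solution (6).

Let $\varrho(\Omega,q)$ be the second largest eigenvalue of $\mathcal B$, counted with multiplicity. It is continuous in $\Omega\in(0,\omega_b)$. The identities $d_l(-\Omega,q)=d_{-l}(\Omega,q)$ and $d_l(\omega_b-\Omega,\pi-q)=d_{-l-1}(\Omega,q)$ imply

$$\varrho(-\Omega,q)=\varrho(\Omega,q)=\varrho(\omega_b-\Omega,\pi-q).\tag{7}$$

*Step 1: $\varrho<1$ near $\Omega=0$ and near $\Omega=\omega_b$.* Let $\Pi$ be the projection onto the orthogonal complement of $\sqrt k$. By the min-max principle, $\varrho\le\|\Pi\mathcal B\Pi\|$. The singular term $l=0$ does not contribute to $\Pi\mathcal B\Pi$. As $\Omega\to0$, the rest of $D$ converges in norm to

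$$\cos^2(q/2)\,D_o+\sin^2(q/2)\,D_e .$$

Here $D_o$ and $D_e$ multiply the odd and the nonzero even harmonics, respectively, by $4/(l\omega_b)^2$, and annihilate the others.

Since $\|\Pi\sqrt k\,w\|^2=\operatorname{Var}(w)$, Lemma 1 gives

$$\|\Pi\sqrt kD_o\sqrt k\,\Pi\|\le1,\qquad \|\Pi\sqrt kD_e\sqrt k\,\Pi\|<1 .$$

The second bound is strict because a compact operator attains its norm. Hence $\varrho<1$ for small $\Omega>0$. By (7), the same holds near $\omega_b$.

*Step 2: $\varrho>1$ at $\Omega=q/h=\omega_bq/\pi$.* At this value,

$$d_l=\Big|\int_0^he^{i(\Omega+l\omega_b)t}\,dt\Big|^2 .$$

Let $\mathcal Av(t)=\int_t^{t+h}v$ act on functions with $v(t+T)=e^{2iq}v(t)$. Then $\mathcal B$ is unitarily equivalent to $\sqrt k\,\mathcal A\mathcal A^*\sqrt k$, which has the same nonzero eigenvalues as $\mathcal A^*k\mathcal A$. It suffices to find a two-dimensional space on which

$$Q(v)=\int_{\rm period}\big(k\,|\mathcal Av|^2-|v|^2\big)\,dt$$

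is positive definite.

Let $\sigma=-\dot x/\max|\dot x|$ on $[-h/2,h/2]$. This function is odd and increases from $-1$ to $1$. It satisfies $\ddot\sigma=-2\kappa\sigma$ and $\dot\sigma(\pm h/2)=0$. Given $e_0,e_1\in\mathbb C$, put $e_{j+2}=e^{2iq}e_j$ and define

$$v(t+jh)=e_j\,\dot\sigma(t),\qquad |t|\le h/2 .$$

Then $\mathcal Av(t+jh)=(e_j+e_{j+1})+(e_{j+1}-e_j)\sigma(t)$.

Let $K_j$ and $S_j$ be the integrals of $k(t+jh)$ and $k(t+jh)\sigma^2$ over $|t|\le h/2$. Integration by parts gives $\int\dot\sigma^2=2(S_0+S_1)$. Because $k(t+jh)$ is even in $t$,

$$
\begin{aligned}
Q(v)&=\sum_{j=0,1}\Big(K_j|e_j+e_{j+1}|^2+S_j|e_{j+1}-e_j|^2-2S_j\big(|e_j|^2+|e_{j+1}|^2\big)\Big)\\
&=\sum_{j=0,1}(K_j-S_j)\,|e_j+e_{j+1}|^2 .
\end{aligned}
$$

Since $a>0$, both $k(t)$ and $k(t+h)$ are positive near $t=\pm h/2$. Hence $K_j>S_j$. Thus $Q(v)=0$ forces $e_0=-e_1=e_2=e^{2iq}e_0$, so $v=0$.

*Step 3: counting.* By continuity, $\varrho=1$ at two points $\Omega_1,\Omega_2$ that satisfy (4). By (7), $\varrho=1$ also at $-\Omega_1$ and $-\Omega_2$.

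The map $(\mathcal Hw)_n(t)=e^{iq}w_{n-1}(t+h)$ acts on the four-dimensional solution space, and its square is the time-$T$ map. The solution (6) is an eigenvector of $\mathcal H$ with eigenvalue $e^{i\Omega h}$. The four numbers $e^{\pm i\Omega_jh}$ are distinct, so these solutions form a basis. They also show that $\Omega_j$ is continuous in $q$.

For $q=0$, write $w_n=m+(-1)^nz$. Then $\ddot m=0$, and $\ddot z+2\kappa z=0$ when $m=0$. On the subspace $m=0$, the map $\mathcal H$ has determinant one and fixes $z=\dot x$. On the quotient it is unipotent. So all its eigenvalues equal $1$, and $\Omega_2(q)\to0$ as $q\to0$. The value $q=\pi$ gives the same solution space as $q=0$.

By (4), $\Omega_2(q)\to\omega_b$ as $q\to\pi$. The multipliers therefore fill the unit circle. ∎

## IV. Linear stability analysis

Dark breathers are computed on finite rings, where some instabilities are size effects [14]. To compare the two settings, let $r^N$ be uniformly bounded $T$-periodic solutions on rings of length $N\to\infty$, extended periodically in $n$.

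We say that the $r^N$ *approximate* a dark breather $r$ if every sequence of translates $r^N_{n+n_N}$ has a subsequence that converges to a translate of $r$ or to a zone-boundary mode. Convergence is meant for each $n$, uniformly in $t$.

**Theorem 2.** *Let $r$ be any dark breather.*

*(a) The essential spectrum of $\mathcal M$ is the unit circle. The rest of the spectrum consists of isolated eigenvalues of finite multiplicity.*

*(b) If the $r^N$ approximate $r$, then every limit point of their multipliers that lies off the unit circle is an eigenvalue of $\mathcal M$.*

*(c) If $\mathcal M$ has an eigenvalue with $|\lambda|>1$, then $r$ is orbitally unstable.*

**Proof.** (a) Let $\mathcal M_\pm$ be the time-$T$ maps of the two backgrounds, and let $\chi_\pm$ be the projections onto $n\ge0$ and $n<0$. Modulo compact operators, $\chi_\pm$ commute with the generators of all three linear flows. The generator of (3) also agrees with that of the corresponding background on each half-line, modulo compact operators. Hence $\mathcal M\equiv\mathcal M_+\chi_++\mathcal M_-\chi_-$.

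For $|\lambda|\neq1$, Theorem 1 shows that

$$(\mathcal M_+-\lambda)^{-1}\chi_++(\mathcal M_--\lambda)^{-1}\chi_-$$

exists, and it inverts $\mathcal M-\lambda$ modulo compact operators. Moreover, $\mathcal M-\lambda$ is invertible for $\lambda=0$ and for large $|\lambda|$. The analytic Fredholm theorem, applied inside and outside the circle, gives the claim about isolated eigenvalues.

For $|\lambda|=1$, take a Bloch solution of the right background with multiplier $\lambda$. Its restrictions to longer and longer windows, placed far to the right, form a singular Weyl sequence.

(b) First note that the multiplier of any nonzero Floquet solution that is bounded in $n$ belongs to the spectrum. Indeed, its restriction to a window solves (3) up to a bounded forcing at four sites. So either the solution lies in $\ell^2$, or its normalized restrictions are approximate eigenvectors.

Now let ring multipliers $\lambda_N$ converge to $\lambda$, with $|\lambda|\ne1$. Normalize their Floquet solutions by $\max_n(|w_n(0)|+|\dot w_n(0)|)=1$, and translate the maximum to $n=0$. A subsequence converges to a nonzero bounded Floquet solution with multiplier $\lambda$. This solution belongs to a translate of $r$ or to a zone-boundary mode. Theorem 1 excludes the second case, and (a) finishes the proof.

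(c) The time-$T$ map of the nonlinear equation for $\ell^2$ perturbations is a local $C^1$ diffeomorphism. By (a), some circle of radius between $1$ and $|\lambda|$ avoids the spectrum. The strong unstable manifold theorem [15] then gives a solution, different from $r$, that converges to $r$ as $t\to-\infty$. This solution is not periodic, so it does not lie on the orbit of $r$. ∎

Thus a growth rate that levels off as the ring grows, as reported in [4], must come from a localized eigenmode of the infinite chain.

The algebraic growth seen in [4] was attributed there to the scaling invariance. For $p=3/2$ this invariance says that $\theta\,r(\theta^{1/4}t)$ solves (1) whenever $r$ does. This solution starts $O(|\theta-1|)$ away from $r$, and its phase lag runs through a full period in a time $O(|\theta-1|^{-1})$. So every dark breather is Lyapunov unstable in the supremum norm, as conjectured. However, the rescaled solution stays within $O(|\theta-1|)$ of the orbit. Theorem 3(b) gives an algebraic instability that does leave the orbit.

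## V. Binary collisions

Suppose that two otherwise free beads touch with relative speed $g>0$. Their overlap obeys $\ddot r=-2F(r)$. They separate after a time $\tau(g)$, having exchanged velocities.

We follow each velocity from bead to bead and call it a *tracer*. In free flight a tracer moves on a straight line in the $(t,X)$ plane. The center of mass moves uniformly during a collision, which gives the following rule.

> A collision shifts the line of the faster tracer by $-s(g)$ and the line of the slower tracer by $+s(g)$, where $s(g)=g\tau(g)/2$.

Here "faster" means having the larger signed velocity.

**Lemma 2.** *Let $\ddot X_n=f_{n-1}-f_n$. Suppose that $f_n=F(r_n)$ on a sequence of contact intervals, at whose ends $r_n=0$, and that $f_n=0$ between them. Then $X$ solves (1).*

**Proof.** Between two contacts, $\ddot r_n=f_{n+1}+f_{n-1}\ge0$. So $r_n$ is convex and vanishes at both ends. Hence $r_n\le0$ and $F(r_n)=0=f_n$. The same argument applies from an initial time at which $r_n\le0$. ∎

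Displacement perturbations satisfy

$$\ddot\xi_n=k_{n-1}(\xi_{n-1}-\xi_n)-k_n(\xi_n-\xi_{n+1}),$$

and $w_n=\xi_n-\xi_{n+1}$ solves (3). Every bounded Floquet solution $w$ with $|\lambda|\ne1$ arises in this way from a bounded Floquet solution $\xi$. This is because $\partial_t^2$ is invertible on functions with multiplier $\lambda$.

**Lemma 3.** *In free flight each tracer carries a perturbation $\xi=\alpha+\beta t$. A binary collision between a faster tracer $1$ and a slower tracer $2$ preserves $\beta_1$ and $\beta_2$, and*

$$\alpha_1\mapsto\alpha_1-s'(g)(\beta_1-\beta_2),\qquad \alpha_2\mapsto\alpha_2+s'(g)(\beta_1-\beta_2).\tag{8}$$

*If all collisions are binary and $g$ takes finitely many values, then bounded perturbations $\xi$ grow at most linearly in $|t|$.*

**Proof.** Differentiating the collision rule with respect to the incoming lines gives (8). The slopes $\beta$ never change, and each tracer has a bounded number of collisions per unit time. ∎

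**Proof of Theorem 1 for $a\le0$.** Adjacent bonds are never loaded at the same time, so all collisions are binary. Lemma 3 excludes multipliers with $|\lambda|\ne1$.

The tracers have velocities $\pm v$, where $2v=\max|\dot x|$, and each advances two beads per period. Take $\beta=0$ for all tracers. Take $\alpha=e^{ij\vartheta}$ on the $j$-th right-mover, counted from right to left, and $\alpha=0$ on the left-movers. This is a Bloch solution with multiplier $e^{i\vartheta}$, for any real $\vartheta$. ∎

From now on $p=3/2$. Conservation of energy gives

$$\tau(g)=\tau_1g^{-1/5},\qquad s'(g)=\tfrac25\tau(g),\qquad \tau_1=\tfrac45\big(\tfrac58\big)^{2/5}\mathrm B\big(\tfrac25,\tfrac12\big)\approx2.439,$$

where $\mathrm B$ is the Beta function.

Put $\tau_c=\tau(2v)$. A mode with $a\le0$ exists for every $v>0$ and $T\ge2\tau_c$. Each bond transmits the impulse $2v$ per period, so $F_0=2v/T$. Therefore

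$$\frac T{\tau_c}=2\Big(\frac{\omega_*}{\omega_b}\Big)^{6/5},\qquad \omega_*=\frac{2\pi\,\omega_0}{\sqrt6\,(2\tau_1)^{5/6}}\approx0.685\,\omega_0 .\tag{9}$$

At fixed load, these modes cover the frequencies $0<\omega_b\le\omega_*$.

## VI. Bond-centered and site-centered dark breathers

Let $\tau_s=\tau(v)=2^{1/5}\tau_c$. Let $\tau_w$ be the duration of an impact at speed $v$ on a bead that stays at rest. The overlap in such an impact obeys $\ddot r=-F(r)$, and rescaling gives $\tau_w=2^{3/5}\tau_c$.

**Theorem 3.** *Fix the load $F_0>0$.*

*(a) Let $T\ge\tau_c+\tau_w$, which holds for $\omega_b\le0.56\,\omega_0$. There is a dark breather with $r_{-1-n}=r_n$ that equals its backgrounds outside four bonds. Its spectrum contains exactly one point with $|\lambda|>1$. This point is $\lambda=1+\Lambda$, where $\Lambda$ is the positive root of*

$$\Lambda^2=\Gamma\Big[\big(T-\tau_w+\tfrac15\tau_c\big)\Lambda+T-\tfrac23\tau_w\Big],\qquad \Gamma=\frac{48\pi}{25\,\tau_w}\tan\frac\pi{10}.\tag{10}$$

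*The breather is orbitally unstable.*

*(b) Let $T>2(\tau_c+\tau_s)$, which holds for $\omega_b\le0.36\,\omega_0$. There is a dark breather with $r_{-n}(t)=r_n(t+h)$ that equals its backgrounds outside three bonds. It also fits on every ring of odd length $N\ge3$. In all these cases its spectrum lies on the unit circle. Nevertheless, there are $\eta,C>0$ such that giving one bead a small extra velocity $\varepsilon>0$ takes the solution a distance $\eta$ from the orbit within time $C/\varepsilon$.*

**Proof of (a).** *Construction.* Take $X_0\equiv0$ and $X_{-n}=-X_n$, so that the forces on bead $0$ cancel. Let bead $1$ strike bead $0$ at speed $v$, in contacts centered at the multiples of $T$. Let bond $n\ge1$ have collisions of relative speed $2v$, centered at the times $nh$ modulo $T$.

Since $T\ge\tau_c+\tau_w$, no bead $n\ge1$ has overlapping contacts. Each of these beads has equal flight times at velocities $v$ and $-v$, so it moves periodically. Choose the mean positions successively so that $r_n=0$ at the start of a contact. Lemma 2 then gives a solution.

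*The central contact.* The linearized equation commutes with $\xi_n\mapsto\xi_{-n}$, so we may treat even and odd perturbations separately. For even ones, during the central contact, $\xi_0+2\xi_1$ is affine in $t$. The difference $z=\xi_0-\xi_1$ obeys

$$\ddot z+\tfrac92r^{1/2}z=0,\qquad r=r_0 .$$

Here $\dot r^2=\frac45(R^{5/2}-r^{5/2})$, where $R$ is the maximal overlap and $v^2=\frac45R^{5/2}$.

Equations of this type are hypergeometric [16]. For the Hertz exponent, direct substitution verifies the solutions

$$z_o=r\dot r,\qquad z_e=r\dot r\,J-4r^{5/2}+\tfrac{20}9R^{5/2},\qquad J(t)=\int_0^tr^{1/2}.$$

At $t=\pm\tau_w/2$ they satisfy

$$z_o=0,\quad \dot z_o=v^2,\qquad z_e=\tfrac{25}9v^2,\quad \dot z_e=\pm v^2J(\tau_w/2).$$

So every solution has the same value $z$ at both ends of the contact, while $\dot z$ increases by $\gamma z$, with $\gamma=\frac{18}{25}J(\tau_w/2)$. We have

$$J(\tau_w/2)=\frac{2R^{3/2}}{5v}\,\mathrm B\big(\tfrac35,\tfrac12\big),\qquad \tau_w=\frac{4R}{5v}\,\mathrm B\big(\tfrac25,\tfrac12\big).$$

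By Euler's reflection formula, the product of these two Beta values is $10\pi\tan(\pi/10)$. Hence $\frac23\gamma=\Gamma$.

*Necessity of (10).* Let $\xi$ be a bounded Floquet solution with $|\lambda|>1$. It decays uniformly as $t\to-\infty$, so every incoming tracer on $n\ge1$ has slope zero.

Let $\beta\lambda^j$ be the slope of the outgoing tracer that leaves the center at time $jT$. The tracer that arrives at time $0$ has crossed exactly those with $j<0$. By (8), it arrives with

$$\xi_1=s'(2v)\,\frac{\beta}{\Lambda},\qquad \dot\xi_1=0,\qquad\text{where }\Lambda=\lambda-1 .$$

If $\xi$ is odd, then $\xi_0=0$, and $\xi_1$ is a multiple of $\dot r$ during the contact. The outgoing slope is then zero. So $\beta=0$, and $\xi$ vanishes.

If $\xi$ is even, let $(\xi_0,\dot\xi_0)=(Y,U)$ at the start of the contact. After the contact, $\dot\xi_0=\lambda U$. Conservation of $\dot\xi_0+2\dot\xi_1$ gives $\beta=-\Lambda U/2$. Hence the incoming value is $\xi_1=-\tau_cU/5$, and the jump of $\dot z$ gives

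$$\Lambda U=\Gamma\big(Y+\tfrac15\tau_cU\big).$$

During the contact, $\xi_0$ increases by $\tau_wU/3$. It then moves freely for a time $T-\tau_w$, so

$$\Lambda Y=\tfrac13\tau_wU+(T-\tau_w)\lambda U .$$

If $Y=U=0$, then $\xi$ vanishes. Otherwise these two equations give (10).

The left side of (10) minus the right side is negative at $\Lambda=0$. At $\Lambda=-2$ it equals $4+\Gamma(T-\frac43\tau_w+\frac25\tau_c)$, which is positive. So one root has $\lambda>1$ and the other has $-1<\lambda<1$.

*Sufficiency.* For the root with $\lambda>1$, choose $(Y,U)\neq0$ satisfying the two equations. Give the incoming tracers slope zero and the outgoing tracers the slopes $\beta\lambda^j$, with $\beta=-\Lambda U/2$. Determine the intercepts from (8) and from the central contact.

At time $0$, bead $n$ is influenced only by tracers emitted before time $-nh+O(1)$. Hence $|\xi_n|+|\dot\xi_n|\le C(1+n)\lambda^{-n/2}$, and $\lambda$ is an eigenvalue. Parts (a) and (c) of Theorem 2 complete the proof.

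**Proof of (b).** *Construction.* Let bond $0$ have collisions of relative speed $v$, centered at the multiples of $h$. For $n\ge1$, let the bonds $\pm n$ have collisions of relative speed $2v$, centered at $(n\mp\frac12)h$ modulo $T$.

At $t=0$, bead $0$ strikes the resting bead $1$ and stops. Bead $1$ rebounds from bead $2$, retraces its path, and strikes bead $0$ at $t=h$. The mirror image of this motion follows.

Since $h>\tau_c+\tau_s$, every bead has positive flight times between its contacts, and Lemma 2 applies. Bonds $m+1$ and $-m$ have the same schedule, so the solution also fits on a ring with $N=2m+1$. All collisions are binary. Spectral stability follows from Lemma 3, together with Theorem 2(a) on the infinite chain.

*Instability.* Give the resting tracer the velocity $\varepsilon$ during a flight, and continue with the same sequence of collisions. Only the collisions involving this tracer change their relative speed, from $v$ to $v\mp\varepsilon$. Compared with the breather, each of them displaces this tracer by $-\varepsilon s'(v)+O(\varepsilon^2)$ and its partner by the opposite amount.

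The slow tracer has two collisions per period. On the ring, every other tracer meets it once in $m$ periods. So after $j$ periods, up to errors $O(\varepsilon+\varepsilon^2j)$:

- the slow tracer is displaced by $\varepsilon j\,[T-2s'(v)]$;
- every other tracer is displaced by $\varepsilon j\,s'(v)/m$, where $1/m=0$ on the infinite chain.

All collision times therefore change by $O(\varepsilon(1+j))$. For a small fixed $\eta_0$, the flight times stay positive while $\varepsilon j\le\eta_0$. By Lemma 2, we have described the true solution in that range.

The time from a central impact by a right-mover to the next one by a left-mover is now

$$h-\frac{2\varepsilon j}{v}\Big[T-\Big(2+\frac1m\Big)s'(v)\Big]+O(\varepsilon+\varepsilon^2j).$$

The bracket is at least $T-\frac65\tau_s>0$. At $j=\lfloor\eta_0/\varepsilon\rfloor$, this time differs from $h$ by an amount bounded below independently of $\varepsilon$.

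The central bond closes transversally. By continuous dependence, a state close to the orbit would produce impacts nearly $h$ apart. The solution is therefore at a fixed positive distance from the orbit. ∎

## VII. Traveling dark breathers

The site-centered breather is a single resting tracer in a background of tracers with velocities $\pm v$. We now let this tracer move.

**Theorem 4.** *Let $m_+,m_-$ be coprime positive integers, and put $m=m_++m_-$ and $d=m_--m_+$. For every load $F_0>0$ and all sufficiently small $\omega_b/\omega_0$, equation (1) has a solution with*

$$r_{n+d}(t+mh)=r_n(t).$$

*Outside a bounded window that moves with speed $d/(mh)$, it coincides exactly with the zone-boundary mode of load $F_0$ and frequency $\omega_b$. The phases on the two sides are different. Bounded displacement perturbations grow at most linearly under the linearized flow.*

In units of $1/h$, the speed $\nu=d/m$ can be any rational number in $(-1,1)$.

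**Proof.** By scaling and (9), we may take $v=1$ and $T$ large. We fix the order of the collisions using the straight lines

$$R_i:\ X=t-i,\qquad L_j:\ X=-t+j,\qquad H:\ X=\nu t+\zeta,$$

where $i,j\in\mathbb Z$ and $\zeta=1/(2m)$. At the crossing of $R_i$ and $L_j$ we have $X-\nu t=(jm_+-im_-)/m\neq\zeta$. So no three lines meet.

The left-to-right order of the lines labels the beads. The pattern is invariant under $(i,j)\mapsto(i+m_+,j+m_-)$, which advances $H$ by $d$ beads.

Give the tracer $H$ a velocity $V\in(-1,1)$, to be chosen. Put $s_0=s(2)$, $s_\pm=s(1\mp V)$ and $\Delta=T-s_0$. Assign to the tracers the lines

$$
\begin{aligned}
R_i:&\quad X=t-i\Delta-js_0-\epsilon s_+,\\
L_j:&\quad X=-t+j\Delta+is_0+\epsilon s_-,\\
H:&\quad X=Vt+\zeta\Delta+is_+-js_- .
\end{aligned}
$$

In each formula, an index other than the tracer's own labels the last member of that family it has met. We set $\epsilon=1$ once the tracer has met $H$, and $\epsilon=0$ before. These lines obey the collision rule.

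Intersecting them gives the starting times of the collisions:

$$
\begin{aligned}
R_i,L_j:&\quad 2t=(i+j)T-2s_0+s_\mp,\\
R_i,H:&\quad (1-V)t=(i+\zeta)\Delta+(i-1)s_++j(s_0-s_-),\\
L_j,H:&\quad (1+V)t=(j-\zeta)\Delta+(j-1)s_-+i(s_0-s_+).
\end{aligned}\tag{11}
$$

In the first line, $s_-$ applies to the left of $H$ and $s_+$ to the right.

The symmetry of the pattern advances the times in the first line by $mh$. It advances those in both other lines by $mh$ exactly when

$$V=\nu+\frac2{mT}\big(m_-s_--m_+s_+-d\,s_0\big).$$

The right side is continuous in $V\in[-1,1]$ and equals $\nu+O(1/T)$ uniformly. So for large $T$ there is a solution $V=\nu+O(1/T)$.

It remains to check that successive collisions of a tracer do not overlap. Two successive collisions that do not involve $H$ are exactly $h$ apart. Up to the symmetry there are only finitely many other successive pairs. By (11), each is separated by $T$ times a positive number, plus $O(1)$. The collision durations stay bounded as $T\to\infty$. Hence there is no overlap for large $T$, and Lemma 2 gives a solution with the stated symmetry.

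Away from $H$, adjacent bonds collide alternately at intervals $h$ with relative speed $2$. This is the zone-boundary mode. The collision of $R_i$ and $L_j$ takes place on bond $j-i+\text{const}$, and the constant is larger by one to the right of $H$. By (11), the two backgrounds therefore differ by the time shift $h+(s_+-s_-)/2$. This is nonzero modulo $T$ for large $T$. Lemma 3 gives the growth bound. ∎

## VIII. Discussion and future directions

The background of a granular dark breather is spectrally stable at all amplitudes. Exponential instabilities on the infinite chain therefore come only from localized modes. The proof of Theorem 1 for $a>0$ uses only that the stiffness $F'$ is nondecreasing and log-concave, so it also applies to other contact laws with these properties.

Theorems 1 and 2 cover the whole range computed in [4], but they do not locate the isolated eigenvalues there. We have done that only for the explicit solutions of Theorem 3. Those have $a<0$, so they lie beyond the strongly nonlinear branch of [4], at lower frequency for the same load. For $a>0$ it remains open to prove that the oscillatory instabilities survive on the infinite chain, and to decide whether traveling dark breathers without radiation tails exist. We have not addressed the justification of the nonlinear Schrödinger approximation on a nonzero background.
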